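\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\rt}{\widetilde{r}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HS}{HS}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Construction}[Theorem]{Construction}
\newtheorem{Problem}[Theorem]{Problem}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{TheoremC}{Theorem C}

\title[Non-unimodal switching rook polynomials]{Non-unimodal switching rook polynomials and $h$-vectors of polyominoes with one hole}
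\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rook polynomials have only real zeros, and the switching rook polynomial of a skew diagram is ultra log-concave. We show that one missing cell can destroy every property of this kind. We construct a polyomino with a single hole whose switching rook polynomial is not unimodal, and a domino-stable one whose switching rook polynomial is not log-concave. In both cases this polynomial is the $h$-polynomial of the coordinate ring, which is reduced and Cohen--Macaulay, and Gorenstein in the second case. These results are sharp: the switching rook polynomial is ultra log-concave when there is no hole, and it is $\gamma$-positive, hence unimodal, whenever it is palindromic.
\end{abstract}

\section*{Introduction}

One of the basic theorems of rook theory, due to Heilmann and Lieb \cite{HL}, says that the rook polynomial of any board has only real zeros. In particular, rook numbers are log-concave and unimodal, whatever the geometry of the board.

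In commutative algebra the relevant invariant of a collection of cells $\cP$ is the \emph{switching rook polynomial}
\[
\rt_\cP(t)=\sum_{k=0}^{r(\cP)}\rt_k(\cP)t^k .
\]
Here $\rt_k(\cP)$ counts the placements of $k$ non-attacking rooks up to \emph{switches}, which move two rooks from one diagonal of a rectangle in $\cP$ to the other. For many families, $\rt_\cP(t)$ is known to be the $h$-polynomial of the ring $K[\cP]$ defined by the inner $2$-minors of $\cP$; see \cite{Q,RR,QRR,NQR2,WG} and the survey \cite{NQ}. Navarra, Qureshi and Rinaldo \cite{NQR} proved that $\rt_\cP(t)$ is palindromic exactly when $\cP$ has a geometric property called \emph{domino-stability}.

This paper asks how much of the Heilmann--Lieb theorem survives switching, and what palindromicity adds. For thin collections there are no switches, so \cite{HL} applies. For skew diagrams, Alexandersson and Jal \cite{AJ} identified $\rt_\cP(t)$ with the Eulerian polynomial of a poset of width two. By an example of Stembridge \cite{Ste} it can have non-real zeros, but they proved that it is always ultra log-concave, and they determined when it is $\gamma$-positive. Braun and Jal \cite{BJ} obtained real zeros for generalized snake posets. All these cases are log-concave. Our main result is that even unimodality fails in general.

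We say that a sequence $(c_k)$ has \emph{$p$ peaks of ratio $M$} if there are indices $i_1<j_1<i_2<\dots<j_{p-1}<i_p$ with $\min\{c_{i_l},c_{i_{l+1}}\}>Mc_{j_l}$ for all $l$.

\begin{TheoremA}[Theorem~\ref{thm:main}]
Let $M\geq1$.
\begin{enumerate}
\item There is a polyomino $\cP$, whose only hole is a single cell, such that $(\rt_k(\cP))$ has two peaks of ratio $M$. For every $h\geq 1$ there is a collection of cells with $h$ holes and $2^h$ peaks of ratio $M$.
\item For every positive $t\neq1$ there is a domino-stable polyomino $\cP$ with one hole such that $(\rt_k(\cP)t^k)$ has two peaks of ratio $M$. In particular, a palindromic switching rook polynomial need not be log-concave.
\item Every positive real number is a limit of complex zeros of palindromic switching rook polynomials.
\end{enumerate}
\end{TheoremA}

We compute the coordinate rings of these polyominoes directly, so the algebraic consequences are unconditional.

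\begin{TheoremB}[Corollary~\ref{cor:algebra}]
Over every field $K$, there is a polyomino $\cP$ such that $K[\cP]$ is reduced and Cohen--Macaulay and its $h$-vector is not unimodal. There is also one such that $K[\cP]$ is reduced and Gorenstein and its $h$-vector is not log-concave.
\end{TheoremB}

Neither the hole nor the condition $t\neq1$ can be removed from Theorem~A.

\begin{TheoremC}[Propositions~\ref{prop:ulc} and \ref{prop:gamma}]
If $\cP$ is simple, or is obtained from a thin collection by repeating rows and columns, then $\rt_\cP(t)$ is ultra log-concave. If $\cP$ is domino-stable, with any number of holes, then $\rt_\cP(t)$ is $\gamma$-positive.
\end{TheoremC}

The first half of Theorem~C is an application of Lorentzian polynomials \cite{BH}, in the manner of \cite{AJ,BLP,HMMS}. The second half builds on a switch found in \cite{NQR}. A parallel $\gamma$-expansion for preorder polytopes appears in \cite{Th}.

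The polyominoes in Theorem~A are large crosses with the central cell removed and small teeth along the boundary. Fix the occupied rows and columns of a cross of size $n$. If all rooks must stay in the four arms, there are about $n^2$ switching classes. A single rook in the central square can travel around the hole by switches, and it reduces this number to about $n$. This is the rook version of the zig-zag walks of \cite{MRR}. We choose the proportions of the cross so that an empty centre is unlikely, by exactly the amount that offsets the extra factor $n$. The teeth make the typical numbers of rooks in the two situations differ by about $\sqrt{n\log n}$, while each of them fluctuates only by about $\sqrt n$. The argument is asymptotic, and we do not look for the smallest examples.

Section~\ref{sec:prelim} fixes the terminology and translates switching classes into monomials. Section~\ref{sec:positive} contains the proof of Theorem~C. In Section~\ref{sec:cross} we introduce the crosses and count their switching classes, and in Section~\ref{sec:peaks} we prove Theorem~A. Section~\ref{sec:algebra} treats the coordinate rings and ends with an open problem.

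\section{Collections of cells and switching classes}\label{sec:prelim}

\subsection{Collections of cells}
We identify a unit cell of the plane with its centre $(x,y)\in\ZZ^2$. A \emph{collection of cells} is a finite set of cells. It is a \emph{polyomino} if it is connected through common edges, and \emph{weakly connected} if it is connected through common vertices. Its \emph{holes} are the finite edge-connected components of its complement. It is \emph{simple} if it has no hole, and \emph{thin} if it contains no $2\times2$ square. A \emph{row} or \emph{column} is a maximal horizontal or vertical run of consecutive cells, and a \emph{line} is a row or a column.

The ring $K[\cP]$ has one variable $x_{\mathbf u}$ for each vertex $\mathbf u$ of $\cP$. Its ideal $I_\cP$ is generated by the \emph{inner $2$-minors} $x_{\mathbf a}x_{\mathbf b}-x_{\mathbf c}x_{\mathbf d}$, where $\mathbf a,\mathbf b$ and $\mathbf c,\mathbf d$ are the two pairs of opposite corners of a rectangle contained in $\cP$.

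\begin{Theorem}[{\cite[Theorem 3.3]{CNU}}]\label{thm:CNU}
Let $\cP$ be simple and weakly connected. Then $K[\cP]$ is the edge ring of the bipartite graph whose nodes are the maximal horizontal and vertical segments formed by edges of $\cP$, and whose edges are the vertices of $\cP$.
\end{Theorem}

Recall that the edge ring of a bipartite graph is a normal affine semigroup ring. Its monomials correspond to the degree vectors of the multigraphs supported on the graph.

\subsection{Switching classes}
A \emph{configuration} is a set of cells of $\cP$, called rooks, no two of which lie in a common line. The lines containing a rook are \emph{occupied}. If two rooks are opposite corner cells of a rectangle contained in $\cP$, a \emph{switch} replaces them by the other two corner cells. Switches preserve the set of occupied lines and generate an equivalence relation, whose classes are the \emph{switching classes}. We write $\kappa(U)$ for the number of classes whose set of occupied lines is $U$. Thus
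\begin{equation}\label{eq:kappa}
\rt_\cP(s^2)=\sum_U\kappa(U)s^{|U|}.
\end{equation}
The degree $r(\cP)$ of $\rt_\cP(t)$ is the rook number.

A positive sequence $(c_k)$ is \emph{log-concave} if $c_k^2\geq c_{k-1}c_{k+1}$. In that case $(c_kt^k)$ is unimodal for every $t>0$. It is \emph{ultra log-concave of order $q$} if $c_k/\binom qk$ is log-concave. A palindromic polynomial of degree $d$ is \emph{$\gamma$-positive} if it is a non-negative combination of the polynomials $t^k(1+t)^{d-2k}$, and it is then unimodal.

Domino-stability is defined in \cite[Definition 2.3]{NQR} in terms of the maximal rectangles of $\cP$. We use it only through the following statement.

\begin{Theorem}[{\cite[Theorem 4.4, Lemmas 3.1 and 3.2]{NQR}}]\label{thm:NQR}
The polynomial $\rt_\cP(t)$ is palindromic if and only if $\cP$ is domino-stable. In that case there is a configuration $\{T_1,\dots,T_d\}$, with $d=r(\cP)$, that occupies every line and such that, for each $b$, the row and the column of $T_b$ lie in a common rectangle contained in $\cP$.
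\end{Theorem}

For a collection $\cQ$, let $T(\cQ)$ be the quotient of $K[y_C:C\in\cQ]$ by the binomials $y_Ay_B-y_Cy_D$, where $A,B$ and $C,D$ are the pairs of opposite corner cells of a rectangle in $\cQ$ with at least two rows and two columns. It has one grading for each line of $\cQ$: the variable $y_C$ has degree $1$ in the row and in the column of $C$. Two monomials are equal in $T(\cQ)$ exactly when they are linked by a sequence of \emph{moves} $y_Ay_B\leftrightarrow y_Cy_D$. The distinct monomials of $T(\cQ)$ form a basis.

A \emph{dilation} of $\cQ$ is a collection $\cP=\{(x,y):(f(x),g(y))\in\cQ\}$, where $f,g\colon\ZZ\to\ZZ$ are weakly increasing surjections. Each cell or line of $\cP$ maps onto a cell or line of $\cQ$, called its \emph{type}. The \emph{monomial} of a configuration is the product of the variables $y_C$ over the types $C$ of its rooks.

\begin{Lemma}\label{lem:dilation}
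Let $\cP$ be a dilation of $\cQ$, let $U$ be a set of lines of $\cP$, and let $\nu$ record the number of lines of each type in $U$. Taking monomials gives a bijection from the switching classes occupying exactly $U$ to the monomials of $T(\cQ)$ of degree $\nu$.
\end{Lemma}

\begin{proof}
A rectangle in $\cP$ maps onto a rectangle in $\cQ$. Hence a switch either fixes the monomial or changes it by a move, and the map is well defined. A row and a column of $\cP$ meet whenever their types do. So, given a monomial of degree $\nu$, we may distribute the lines of $U$ among its factors to get a configuration. This proves surjectivity.

The preimage of a rectangle is a rectangle, so every move is realized by a switch. It remains to compare two configurations occupying $U$ with the same number of rooks of each type. They differ by a type-preserving permutation of $U$. The lines of one type fill a rectangle, so the transposition of two occupied lines of the same type is a switch. The two configurations are therefore equivalent.
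\end{proof}

\section{Log-concavity and $\gamma$-positivity}\label{sec:positive}

We first record the facts on Lorentzian polynomials that we need. Let $\mathrm N$ be the linear operator $\mathbf z^{\mathbf a}\mapsto \mathbf z^{\mathbf a}/\mathbf a!$. The following are proved in \cite[Theorems 2.10 and 3.10, Corollary 3.8, Example 2.26]{BH}.
\begin{itemize}
\item If $E$ is an M-convex set, then $\mathrm N(\sum_{\mathbf a\in E}\mathbf z^{\mathbf a})$ is Lorentzian.
\item If $\mathrm N(f)$ and $\mathrm N(g)$ are Lorentzian, then so is $\mathrm N(fg)$.
\item Partial derivatives and non-negative linear substitutions preserve the Lorentzian property.
\item The coefficients of a Lorentzian binary form of degree $q$ are ultra log-concave of order $q$.
\end{itemize}
M-convex sets are the sets of lattice points of integral base polytopes. They are closed under translations, Minkowski sums and non-empty intersections with boxes \cite{Mu}.

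The \emph{interior} $\cQ^\circ$ of a collection $\cQ$ consists of the unit squares whose four vertices are centres of cells of $\cQ$. It is a possibly empty collection of cells in the shifted grid.

\begin{Proposition}\label{prop:ulc}
Let $\cP$ be a dilation of a collection $\cQ$ whose interior is simple or empty. This holds, in particular, if $\cQ$ is simple or thin. If $\cP$ has $q$ columns, then $(\rt_k(\cP))$ is ultra log-concave of order $q$.
\end{Proposition}

\begin{proof}
If $\cQ$ is thin, then $\cQ^\circ$ is empty. The squares outside $\cQ^\circ$ are those centred at vertices of cells outside $\cQ$. So $\cQ^\circ$ is simple whenever $\cQ$ is.

The relations of $T(\cQ)$ are the inner $2$-minors of $\cQ^\circ$. The weakly connected components of $\cQ^\circ$ are simple and have disjoint sets of vertices. By Theorem~\ref{thm:CNU}, $T(\cQ)$ is the edge ring of a bipartite graph $G$. Here each cell of $\cQ$ that is not a vertex of $\cQ^\circ$ contributes an isolated edge. Every node of $G$ lies in a row or in a column of $\cQ$. By Lemma~\ref{lem:dilation}, $\kappa(U)$ is the number of degree vectors $\delta$ of multigraphs on $G$ such that, for each line of $\cQ$, the sum of $\delta$ over the nodes in that line is the number of lines of that type in $U$.

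Let $c$ be the number of lines of $\cP$. Take a variable $z_u$ for each node of $G$ and a variable $w_\ell$ for each line of $\cP$. Let $f_0$ be the sum of the monomials
\[
\prod_{u\text{ in a row}}z_u^{\delta_u}\prod_{u\text{ in a column}}z_u^{c-\delta_u}
\]
over all degree vectors $\delta$ with entries at most $c$. Its support is M-convex, being a translate of a Minkowski sum of segments in directions $\mathbf e_u-\mathbf e_{u'}$, intersected with a box. For a row $H$ and a column $V$ of $\cQ$, put
\[
f_H=\sum_{I,\delta}\ \prod_{u\text{ in }H}z_u^{c-\delta_u}\prod_{\ell\in I}w_\ell,
\qquad
f_V=\sum_{I,\delta}\ \prod_{u\text{ in }V}z_u^{\delta_u}\prod_{\ell\text{ of type }V,\ \ell\notin I}w_\ell .
\]
In each sum, $I$ runs over the sets of lines of the given type, and $\delta$ over the non-negative integer vectors with $\sum\delta_u=|I|$. The supports are intersections of a box with a hyperplane of constant coordinate sum, so they are M-convex.

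Hence $\mathrm N(f_0\prod f_H\prod f_V)$ is Lorentzian, and so is its coefficient of $\prod_uz_u^c$. Up to a positive constant, this coefficient is
\[
\sum_U\kappa(U)\prod_{\text{rows }\ell\in U}w_\ell\prod_{\text{columns }\ell\notin U}w_\ell .
\]
Setting the row variables equal to $x$ and the column variables equal to $y$, we find that $\sum_k\rt_k(\cP)x^ky^{q-k}$ is Lorentzian.
\end{proof}

We next show that palindromicity forces unimodality, regardless of holes.

\begin{Proposition}\label{prop:gamma}
Let $\cP$ be domino-stable and let $T_1,\dots,T_d$ be as in Theorem~\ref{thm:NQR}. Then
\[
\rt_\cP(t)=\sum_k\gamma_kt^k(1+t)^{d-2k},
\]
where $\gamma_k$ is the number of switching classes of $k$ rooks for which no $T_b$ has both its row and its column occupied.
\end{Proposition}

\begin{proof}
For $I,J\subseteq[d]$, let $\kappa(I,J)$ count the classes that occupy exactly the rows of the $T_i$ with $i\in I$ and the columns of the $T_j$ with $j\in J$. We claim that
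\begin{equation}\label{eq:monotone}
\kappa(I\cup\{b\},J\cup\{b\})\leq\kappa(I,J)\qquad\text{for } b\notin I\cup J.
\end{equation}
Adding the rook $T_b$ gives a map from the classes counted on the right to those counted on the left. Consider a configuration that occupies the row and the column of $T_b$ with two different rooks. Both rooks lie in one rectangle of $\cP$, and switching them places a rook on $T_b$. So the map is surjective, which proves \eqref{eq:monotone}.

Let $(I,J)$ run over the disjoint pairs with $|I|=|J|$, and let $S$ run over the subsets of $[d]\setminus(I\cup J)$. Write $\kappa_S=\kappa(I\cup S,J\cup S)$. Palindromicity gives
\[
0=\sum_k(2k-d)\rt_k(\cP)=\sum_{I,J}\sum_S\bigl(2|S|-(d-2|I|)\bigr)\kappa_S
=\sum_{I,J}\sum_S\sum_{b\notin I\cup J\cup S}\bigl(\kappa_{S\cup\{b\}}-\kappa_S\bigr).
\]
By \eqref{eq:monotone}, every term of the last sum vanishes. Thus $\kappa_S=\kappa(I,J)$ for all $S$, and summing $\kappa_St^{|I|+|S|}$ gives the formula.
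\end{proof}

\section{Toothed crosses}\label{sec:cross}

In this section we define our polyominoes, compute their switching rook polynomials, and estimate the numbers $\kappa(U)$. Indices $i$ are read modulo $4$, and $\varrho(x,y)=(-y,x)$.

\begin{Construction}\label{con:cross}\rm
Let $n,m\geq1$ and $(\alpha,\beta)\in\{(1,0),(2,1)\}$. Put $N=2n$ and $N'=2n+2m+1$, and let
\[
\cB_0=\{(x,y):|x|\leq N,\ 1\leq y\leq N'\},\qquad \cB_i=\varrho^i(\cB_0).
\]
The \emph{core} $\cB_0\cup\dots\cup\cB_3$ is a cross with the cell $(0,0)$ removed. We name its lines as follows:
\begin{itemize}
\item $L_0$ is the set of the $2n$ rows with $1\leq y\leq N$;
\item $F_0$ is the row with $y=N+1$;
\item $S_0$ is the set of the $2m$ rows with $N+2\leq y\leq N'$;
\item $M_0$ is the column with $x=0$ and $y\geq1$.
\end{itemize}
Their images under $\varrho^i$ are $L_i,F_i,S_i,M_i$. The eight sets $L_i,S_i$ are the \emph{bundles}, and the eight lines $F_i,M_i$ are \emph{special}.

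A \emph{tooth of size $w$} is a $w\times w$ square that prolongs $w$ consecutive lines of a bundle at one end. Split $L_0$ from the bottom into groups of $\alpha$ rows, and attach a tooth of size $\alpha$ to each group, alternately on the left and on the right, starting on the left. If $\beta=1$, do the same for $S_0$ with teeth of size $1$. If $\beta=0$, leave $S_0$ without teeth. Add the images of all teeth under the powers of $\varrho$. The result $\cP=\cP_{\alpha,\beta}(n,m)$ is the \emph{toothed cross} of type $(\alpha,\beta)$; see Figure~\ref{fig:cross}.
\end{Construction}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.27]
\foreach \a in {0,90,180,270}{
\begin{scope}[rotate=\a]
\foreach \x in {-4,...,4}{\foreach \y in {1,...,9}{
\draw[fill=gray!18] (\x-0.5,\y-0.5) rectangle ++(1,1);}}
\foreach \x/\y in {-11/1,-10/1,-11/2,-10/2,10/3,11/3,10/4,11/4,-5/6,5/7,-5/8,5/9}{
\draw[fill=gray!75] (\x-0.5,\y-0.5) rectangle ++(1,1);}
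\end{scope}}
\draw[very thick] (-0.5,-0.5) rectangle (0.5,0.5);
\end{tikzpicture}
\caption{The toothed cross $\cP_{2,1}(2,2)$. The teeth are dark, and the central cell is missing.}
\label{fig:cross}
\end{figure}

Two teeth can meet only at a corner of the core, and $(0,0)$ is the only hole of $\cP$. We keep the names of the lines of the core after prolonging them. The remaining lines of $\cP$ are the \emph{own lines} of the teeth: a tooth of size $w$ has $w$ of them, perpendicular to its bundle. A rectangle in $\cP$ that meets a tooth is contained in the $w$ lines prolonged by that tooth.

The core is a dilation of the collection
\[
\cQ=\{(x,y):|x|,|y|\leq3,\ \min\{|x|,|y|\}\leq1\}\setminus\{(0,0)\},
\]
whose sixteen lines are the types $L_i,S_i,F_i,M_i$. The variables of $T(\cQ)$ corresponding to $\cB_i$ form a matrix
\[
Y_i=\begin{pmatrix}v_{i-1}&*&v_i\\ *&*&*\\ a_i&*&b_i\end{pmatrix},
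\]
with rows indexed by $L_i,F_i,S_i$ and columns indexed by $L_{i-1},M_i,L_{i+1}$. The stars are distinct variables lying on special lines. The matrices share only the variables $v_i$, which correspond to the four quadrants of the central square. Every rectangle of $\cQ$ with at least two rows and two columns lies in one of these four blocks. So $T(\cQ)$ is defined by the $2$-minors of $Y_0,\dots,Y_3$.

Give the entry in position $(j,k)$ of $Y_i$ the weight $jk$, where $0\leq j,k\leq2$. This is consistent, since the $v_i$ get weight $0$. The initial term of each minor is its diagonal term, and the $2$-minors of a generic matrix are a Gr\"obner basis for such an order. The variable $v_i$ occurs in no initial term of $Y_i$, so initial terms from different matrices are coprime. Therefore
\begin{equation}\label{eq:GB}
\text{the $2$-minors of $Y_0,\dots,Y_3$ form a Gr\"obner basis, with diagonal initial terms.}
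\end{equation}

Call a set $U$ of lines of $\cP$ \emph{admissible} if, for every tooth, $U$ contains at least as many lines prolonged by the tooth as own lines of the tooth. Clearly $\kappa(U)=0$ for all other sets. For a bundle $X$, let $\nu_X(U)$ be the number of lines of $X$ in $U$ minus the number of own lines of teeth of $X$ in $U$. For a special line $X$, let $\nu_X(U)$ be $1$ or $0$ according as $X\in U$ or not.

\begin{Lemma}\label{lem:teeth}
If $U$ is admissible, then $\kappa(U)=\dim_KT(\cQ)_{\nu(U)}$.
\end{Lemma}

\begin{proof}
Assign to a configuration occupying $U$ the monomial of its rooks in the core. It has degree $\nu(U)$. A switch in a rectangle meeting a tooth can only move a rook of the core between two lines of the same bundle. So the monomial, as an element of $T(\cQ)$, depends only on the switching class.

Fix a placement of rooks in the teeth that uses only lines of $U$ and occupies all own lines in $U$. The lines prolonged by one tooth fill a rectangle, so the rooks in them can be permuted arbitrarily by switches. Hence every class has a representative with the fixed placement. The rooks of the core then occupy a fixed set of lines, and Lemma~\ref{lem:dilation} applies.
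\end{proof}

Divide every bundle into pairs of consecutive lines, respecting the teeth. A \emph{piece} is such a pair together with the own lines of its teeth. The \emph{excess} of an admissible subset of a piece is its contribution to $\nu_X$, which is $0$, $1$ or $2$. Let $s$ mark cardinality and $z$ mark excess, and put $t=s^2$. For teeth of size $w$, the admissible subsets of a piece are enumerated by $g_w$, where
\begin{equation}\label{eq:g}
g_0(z)=(1+sz)^2,\qquad g_1(z)=(1+t+sz)^2,\qquad g_2(z)=(1+t+sz)^2+2t .
\end{equation}
Set $g_X=g_\alpha^n$ for $X=L_i$, and $g_X=g_\beta^m$ for $X=S_i$.

Take a variable $z_X$ for each bundle. For power series in these eight variables write $\langle F,G\rangle=\sum_\nu F_\nu G_\nu$, where $F_\nu$ and $G_\nu$ are the coefficients of $\mathbf z^\nu$. Let $\Delta=\prod(1-z_Xz_Y)$, the product being over the twelve pairs $\{L_i,L_{i+1}\}$ and $\{S_i,L_{i\pm1}\}$. Let $\sigma_{i,k}$ be the $k$-th elementary symmetric polynomial in $z_{L_i},z_{S_i},z_{L_{i-1}},z_{L_{i+1}}$, and define
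\[
\Phi=\frac1\Delta\prod_{i=0}^3\Phi_i,\qquad \Phi_i=(1+t)(1-\sigma_{i,4})+s(\sigma_{i,1}-\sigma_{i,3}).
\]

\begin{Proposition}\label{prop:formula}
We have $\rt_\cP(t)=\bigl\langle\Phi,\prod_Xg_X(z_X)\bigr\rangle$. The toothed crosses of type $(2,1)$ are domino-stable, with rook number $8(n+m)+4$.
\end{Proposition}

\begin{proof}
Consider the multigraded Hilbert series of $T(\cQ)$. Keep the terms of degree at most one in each special line, and set the variables of the special lines equal to $s$. By \eqref{eq:kappa} and Lemma~\ref{lem:teeth}, it suffices to show that the result is $\Phi$.

By \eqref{eq:GB}, the Hilbert series of $T(\cQ)$ is the product of the Hilbert series of the four determinantal rings $K[Y_i]/I_2(Y_i)$ and of the four factors $1-z_{L_i}z_{L_{i+1}}$. Write $\mathbf x=(z_{L_i},z_{S_i})$ and $\mathbf y=(z_{L_{i-1}},z_{L_{i+1}})$, and let $h_k$ be the complete symmetric polynomials. The relevant part of the series of the $i$-th determinantal ring is
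\[
\sum_{k\geq0}\Bigl((1+t)h_k(\mathbf x)h_k(\mathbf y)+s\,h_{k+1}(\mathbf x)h_k(\mathbf y)+s\,h_k(\mathbf x)h_{k+1}(\mathbf y)\Bigr).
\]
Summing geometric series gives
\[
\sum_k h_k(\mathbf x)h_k(\mathbf y)=\frac{1-x_1x_2y_1y_2}{\prod_{j,l}(1-x_jy_l)},\qquad
\sum_k h_{k+1}(\mathbf x)h_k(\mathbf y)=\frac{x_1+x_2-x_1x_2(y_1+y_2)}{\prod_{j,l}(1-x_jy_l)} .
\]
So this part equals $\Phi_i/\prod_{j,l}(1-x_jy_l)$, and the formula follows.

Replacing $s$ by $1/s$ multiplies $g_1$ and $g_2$ by $t^{-2}$, and each $\Phi_i$ by $t^{-1}$. For type $(2,1)$ we obtain $\rt_\cP(1/t)=t^{-8(n+m)-4}\rt_\cP(t)$. Now apply Theorem~\ref{thm:NQR}.
\end{proof}

The size of $\kappa(U)$ is governed by the two quantities
\[
J_0=\nu_{L_0}+\nu_{L_2}-\nu_{S_1}-\nu_{S_3},\qquad J_1=\nu_{L_1}+\nu_{L_3}-\nu_{S_0}-\nu_{S_2}.
\]
On the degree of a monomial in the variables $a_i,b_i,v_i$, both are equal to the total exponent of $v_0,\dots,v_3$. So, when no special line is occupied, both count the rooks in the central square.

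\begin{Lemma}\label{lem:estimate}
Let $U$ be admissible and put $n_*=\max\{n,m\}$. There is an absolute constant $C$ for which the following statements hold.
\begin{enumerate}
\item We have $\kappa(U)=0$ unless $|J_0-J_1|\leq8$. Moreover $\kappa(U)\leq Cn_*^2$, and $\kappa(U)\leq Cn_*$ unless $|J_0|,|J_1|\leq8$.
\item Suppose that $U$ contains no special line, that $J_0=J_1\geq0$, and that $10\ell\leq\nu_X\leq11\ell$ for all bundles $X$ and some real $\ell\geq1$. Then $\kappa(U)\geq\ell$. If $J_0=0$, then $\kappa(U)\geq\ell^2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) We count the standard monomials of degree $\nu(U)$ with respect to \eqref{eq:GB}. Each of them is a product of at most eight starred variables and a standard monomial $u$ in the $a_i,b_i,v_i$. There are boundedly many choices for the starred factor. Each choice determines the degree of $u$, and on the bundles this degree differs from $\nu(U)$ by at most $8$ in total. This gives the first assertion. It also shows that $|J_0|,|J_1|\leq8$ if $u$ involves no $v_i$.

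For each $i$, the monomial $u$ avoids $b_i$ or $v_{i-1}$. Fix one of the sixteen ways of retaining one variable from each of these pairs. View the four retained variables and $a_0,\dots,a_3$ as the edges of a graph on the eight bundles. The graph has eight nodes and eight edges, so its cycle rank is its number $c$ of components. The exponents on a spanning forest are determined by the other exponents and by the degree. Hence there are at most $(2n_*+1)^c$ possibilities for $u$.

Contract each edge $a_i$, which joins $S_i$ to $L_{i-1}$. Then $b_i$ becomes an arrow $L_{i-1}\to L_{i+1}$, and $v_{i-1}$ becomes an arrow $L_{i-1}\to L_i$. Each of the four nodes has exactly one outgoing arrow, and there are no loops. Thus $c=1$ unless there are two cycles of length two. This happens only when all four $b_i$ are retained. In that case $c=2$ and $u$ involves no $v_i$.

(2) Let $j=J_0=J_1$. For integers $p_0,p_1\in[\ell,9\ell]$ put
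\[
p_2=p_0+\nu_{L_3}-\nu_{S_0},\qquad p_3=p_1-\nu_{L_2}+\nu_{S_3},\qquad
u(p_0,p_1)=v_0^{\,j}\prod_ia_i^{\nu_{S_i}-p_i}b_i^{p_i}.
\]
All $p_i$ lie in $[0,10\ell]$, so the exponents are non-negative. The degree of $u(p_0,p_1)$ is $\nu(U)$. For the $S_i$ this is clear, for $L_2$ and $L_3$ it is the definition of $p_3$ and $p_2$, and for $L_0$ and $L_1$ it follows from $J_0=J_1=j$.

In this degree the only moves are $v_{i-1}b_i\leftrightarrow v_ia_i$. They preserve $\deg_{v_0}+\deg_{b_0}-\deg_{b_1}$, so different values of $p_0-p_1$ give different monomials of $T(\cQ)$. If $j=0$, no move applies at all, and all the $u(p_0,p_1)$ are different. Since $[\ell,9\ell]$ contains at least $\ell$ integers, both bounds follow from Lemma~\ref{lem:teeth}.
\end{proof}

\section{Two peaks and the proof of the main theorem}\label{sec:peaks}

We now show that the two regimes of Lemma~\ref{lem:estimate} can be made to contribute comparable amounts at well separated degrees. We use the local central limit theorem in the following form; see \cite[Chapter VII]{Pe}.

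\begin{Lemma}\label{lem:llt}
Let $Z$ be a sum of $\Theta(n)$ independent random variables. Suppose that each of them is supported on three consecutive integers, each having probability at least a fixed $\varepsilon>0$. Then, for large $n$, the probability that $Z=j$ is at most $Cn^{-1/2}$ for all integers $j$, and at least $cn^{-1/2}$ if $|j-\EE Z|\leq\sqrt n$. The constants $c,C>0$ depend only on $\varepsilon$ and on the constants in $\Theta(n)$.
\end{Lemma}

\begin{proof}
The summands have uniformly bounded third central moments, and their characteristic functions are bounded in modulus by $e^{-c\theta^2}$ on $[-\pi,\pi]$. Fourier inversion shows that the probability of $Z=j$ differs from the corresponding normal density by $o(n^{-1/2})$, uniformly in $j$.
\end{proof}

Fix $s>0$, and choose an admissible subset of a piece with probability proportional to $s^{\text{cardinality}}$. Let $e_w(s)$ and $\tau_w(s)$ be the mean and the variance of its excess, where $w$ is the size of the teeth. The covariance of excess and cardinality is $s\,e_w'(s)$. From \eqref{eq:g},
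\[
e_0=\frac{2s}{1+s},\qquad e_1=\frac{2s}{1+s+s^2},\qquad e_2=\frac{2s(1+s+s^2)}{(1+s+s^2)^2+2s^2}.
\]
Hence $e_0/e_1=1+s^2/(1+s)$ and $e_1/e_2=1+2(s+1+s^{-1})^{-2}$. It follows that
\begin{equation}\label{eq:transversal}
(e_\alpha/e_\beta)'(s)\neq0
\end{equation}
for all $s>0$ in type $(1,0)$, and for all positive $s\neq1$ in type $(2,1)$.

\begin{Proposition}\label{prop:two}
Fix a type $(\alpha,\beta)$ and $s>0$ satisfying \eqref{eq:transversal}. There are constants $c,C,D>0$ and, for all large $n$, an integer $m$ and real numbers $k_0,k_1$ with $|k_1-k_0|\sim D\sqrt{n\log n}$, for which the following holds. Let $\mathbf k$ be the random variable that equals $k$ with probability proportional to $\rt_k(\cP_{\alpha,\beta}(n,m))s^{2k}$. Then
\begin{enumerate}
\item $|\mathbf k-k_i|\leq C\sqrt n$ with probability at least $c$, for each $i\in\{0,1\}$;
\item $\min_i|\mathbf k-k_i|\geq x\sqrt n$ with probability at most $Ce^{-x}$, for all $x\geq0$.
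\end{enumerate}
\end{Proposition}

\begin{proof}
Below, $c$ and $C$ are positive constants independent of $n$, which may change from line to line. Let $\PP$ be the probability measure on admissible sets $U$ proportional to $s^{|U|}$. Under $\PP$, the pieces and the special lines are independent. In particular $J_0$ and $J_1$ are independent and identically distributed. By \eqref{eq:kappa}, $\mathbf k$ has the law of $|U|/2$ under the measure $\kappa\PP$, normalized to have total mass one.

\medskip
\emph{Step 1: the choice of $m$.} Put
\[
\tau=2\Bigl(\tau_\alpha+\tau_\beta\frac{e_\alpha}{e_\beta}\Bigr)>0,\qquad \lambda=2s\,e_\beta\Bigl(\frac{e_\alpha}{e_\beta}\Bigr)'\neq0 .
\]
The mean of $J_0$ is $\mu=2(ne_\alpha-me_\beta)$. Choose $m$ so that
\[
\mu=\sqrt{\tfrac12\tau n\log n}+O(1).
\]
Then $m=ne_\alpha/e_\beta+O(\sqrt{n\log n})$. Therefore
\begin{align*}
\Var J_i&=2(n\tau_\alpha+m\tau_\beta)=\tau n+O(\sqrt{n\log n}),\\
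\Cov(J_i,|U|)&=2s(ne_\alpha'-me_\beta')=\lambda n+O(\sqrt{n\log n}).
\end{align*}

\medskip
\emph{Step 2: a second measure.} Let $\theta=\mu/(\tau n)$, and let $\PP'$ be the probability measure proportional to $e^{-\theta(J_0+J_1)}\PP$. It is again a product measure. The joint cumulants of order three of $J_0,J_1,|U|$ are $O(n)$ under all tilts of this kind. Taylor's formula gives
\[
\log\EE\, e^{-\theta(J_0+J_1)}=-2\theta\mu+\theta^2\tau n+o(1)=-\tfrac12\log n+o(1),
\]
as well as
\[
\EE'J_i=O(\log n),\qquad \EE'|U|=\EE|U|-2\theta\lambda n+O(\log n).
\]
Set $k_0=\EE'|U|/2$ and $k_1=\EE|U|/2$. Then $|k_1-k_0|\sim D\sqrt{n\log n}$, with $D=|\lambda|/\sqrt{2\tau}$.

Consider the events $\cA_0=\{|J_0|,|J_1|\leq8\}$ and $\cA_1=\{|J_0-J_1|\leq8\}$. We have
\begin{equation}\label{eq:change}
\PP(U)=(1+o(1))\,n^{-1/2}\,\PP'(U)\qquad\text{uniformly for }U\in\cA_0 .
\end{equation}

\medskip
\emph{Step 3: upper bounds.} By Lemma~\ref{lem:estimate}(1) and \eqref{eq:change},
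\begin{equation}\label{eq:upper}
\kappa\PP\ \leq\ Cn^{3/2}\,\mathbf 1_{\cA_0}\PP'+Cn\,\mathbf 1_{\cA_1}\PP .
\end{equation}
We claim that, for all $x\geq0$,
\begin{equation}\label{eq:tails}
\PP'\Bigl(\cA_0,\ \bigl|\tfrac{|U|}2-k_0\bigr|\geq x\sqrt n\Bigr)\leq\frac{Ce^{-x}}{n},\qquad
\PP\Bigl(\cA_1,\ \bigl|\tfrac{|U|}2-k_1\bigr|\geq x\sqrt n\Bigr)\leq\frac{Ce^{-x}}{\sqrt n}.
\end{equation}
For the first bound, multiply $\PP'$ by $\exp(\pm(|U|/2-k_0)/\sqrt n)$. By Hoeffding's lemma, the result has total mass at most $C$. After normalization it is a product measure in which every state of every piece has probability bounded below. By Lemma~\ref{lem:llt} and the independence of $J_0$ and $J_1$, it gives $\cA_0$ probability at most $C/n$. Markov's inequality now yields the first bound. The second is obtained in the same way, applying Lemma~\ref{lem:llt} to $J_0-J_1$.

By \eqref{eq:upper} and \eqref{eq:tails}, the total mass of $\kappa\PP$ is at most $C\sqrt n$. The mass of the event $\min_i\bigl||U|/2-k_i\bigr|\geq x\sqrt n$ is at most $Ce^{-x}\sqrt n$.

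\medskip
\emph{Step 4: lower bounds.} Put $\ell=2ne_\alpha/21$. Let $\cG$ be the event that $U$ has no special line and that $10\ell\leq\nu_X\leq11\ell$ for all bundles $X$. Under both $\PP$ and $\PP'$, the first condition has constant positive probability and is independent of the pieces. The second fails with exponentially small probability, by Hoeffding's inequality, since each $\nu_X$ has mean $ne_\alpha+o(n)$. Lemma~\ref{lem:llt} therefore gives
\[
\PP'(\cG,\ J_0=J_1=0)\geq\frac cn,\qquad
\PP(\cG,\ J_0=J_1\geq0)\geq\frac c{\sqrt n}.
\]
For the second inequality we sum over the common values $j$ with $|j-\mu|\leq\sqrt n$, which are positive for large $n$.

Choose a constant $x$ so large that the bounds in \eqref{eq:tails} are at most half of these two quantities. By Lemma~\ref{lem:estimate}(2) and \eqref{eq:change}, the $\kappa\PP$-mass of the event $\bigl||U|/2-k_i\bigr|\leq x\sqrt n$ is at least
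\[
c\,\ell^2\cdot n^{-1/2}\cdot n^{-1}\quad\text{for }i=0,\qquad\qquad c\,\ell\cdot n^{-1/2}\quad\text{for }i=1 .
\]
Both numbers are at least $c\sqrt n$. Together with Step~3, this proves (1) and (2).
\end{proof}

We can now prove Theorem~A.

\begin{Theorem}\label{thm:main}
Let $M\geq1$.
\begin{enumerate}
\item For some toothed cross $\cP$ of type $(1,0)$, the sequence $(\rt_k(\cP))$ has two peaks of ratio $M$. For every $h\geq1$, some disjoint union of $h$ such crosses has $2^h$ peaks of ratio $M$.
\item For every positive $t\neq1$ there is a toothed cross $\cP$ of type $(2,1)$ such that $(\rt_k(\cP)t^k)$ has two peaks of ratio $M$. This polyomino is domino-stable, and $\rt_\cP$ is not log-concave.
\item The complex zeros of the switching rook polynomials of the toothed crosses of type $(2,1)$ accumulate at every positive real number.
\end{enumerate}
\end{Theorem}

\begin{proof}
Apply Proposition~\ref{prop:two}, with $s=1$ in (1) and $s=\sqrt t$ in (2). By its first assertion, each of the two windows $|k-k_i|\leq C\sqrt n$ contains a value of probability at least $c'n^{-1/2}$, for some constant $c'>0$. For large $n$ there are at least $\frac D2\sqrt{n\log n}$ integers between the windows. One of them has probability at most $2/(D\sqrt{n\log n})$. This gives two peaks, whose ratio tends to infinity with $n$. With Proposition~\ref{prop:formula}, this proves (2) and the first part of (1).

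Now place far apart the $h$ crosses of type $(1,0)$ given by Proposition~\ref{prop:two} for the parameters $n,4n,\dots,4^{h-1}n$. Their switching rook polynomials multiply, so the associated random variables add independently. The differences $|k_1-k_0|$ are asymptotic to $2^jD\sqrt{n\log n}$, for $0\leq j<h$. Hence the $2^h$ sums obtained by choosing $k_0$ or $k_1$ in each cross are at mutual distance at least $(1-o(1))D\sqrt{n\log n}$. Around each sum, a window of width $O(\sqrt n)$ has probability at least $c^h$. The previous argument gives $2^h$ peaks.

For (3), it is enough to treat $t\neq1$. Let $p_n$ be the probability that $\mathbf k$ is closer to $k_1$ than to $k_0$. By Proposition~\ref{prop:two}(1), we may pass to a subsequence along which $p_n\to p\in(0,1)$. By Proposition~\ref{prop:two}(2), the expectation of $\exp\bigl(u(\mathbf k-k_0)/(k_1-k_0)\bigr)$ converges to $1-p+pe^u$, locally uniformly in $u\in\mathbb C$. The limit vanishes at $u=\log\frac{1-p}p+\pi\sqrt{-1}$. By Hurwitz's theorem, the expectation has a zero $u_n$ that stays bounded as $n\to\infty$. Then $t\exp(u_n/(k_1-k_0))$ is a zero of $\rt_\cP$, and it tends to $t$.
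\end{proof}

\section{The coordinate rings and an open problem}\label{sec:algebra}

In this section $\cP=\cP_{\alpha,\beta}(n,m)$ and $K$ is any field. We describe $K[\cP]$ as a multigraded Segre product, in the spirit of toric fiber products \cite{Su}. Its decomposition into two components is modelled on the one found for closed paths in \cite{CNV}. The first factor of the product is
\[
W=K[a_i,b_i,v_i:i\in\ZZ/4]/(v_{i-1}b_i-v_ia_i:i\in\ZZ/4),
\]
with the $\ZZ^8$-grading by bundles used in Section~\ref{sec:cross}.

For the second factor, call \emph{rails} of a bundle the grid lines that bound its rows or columns. Thus $L_i$ has $2n+1$ rails and $S_i$ has $2m+1$. Every vertex of the core lies on one horizontal and one vertical rail. The two bundles of these rails determine a variable of $W$, which we call the \emph{type} of the vertex. A tooth of size $w$ has $w(w+1)$ further vertices, namely $w$ on each of $w+1$ consecutive rails.

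For a bundle $X$, take a variable $\xi_\ell$ for each rail $\ell$, and the variables $x_{\mathbf u}$ of the vertices of its teeth outside the core. Each tooth gives a $(w+1)\times(w+1)$ matrix, whose row indexed by $\ell$ lists $\xi_\ell$ and the $w$ vertices of the tooth on $\ell$. Let $R_X$ be the quotient of the polynomial ring in these variables by the $2$-minors of these matrices.

If $X$ has no teeth, $R_X$ is a polynomial ring. Otherwise it is the coordinate ring of a chain of squares, placed alternately on the two sides of a line and touching at corners. By Theorem~\ref{thm:CNU}, it is then the edge ring of a bipartite graph $G_X$. One side of $G_X$ consists of the rails. The other side has one node joined to all rails and, for each tooth, $w$ nodes joined to the $w+1$ rails of that tooth.

Let $R=\bigotimes_XR_X$, with the $\ZZ^8$-grading that counts the variables $\xi_\ell$ of each bundle. For a $\ZZ^8$-graded $W$-module $E$, put
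\[
E\,\#\,R=\bigoplus_\nu E_\nu\otimes_KR_\nu .
\]
This is an exact functor of $E$.

\begin{Lemma}\label{lem:segre}
We have $K[\cP]\cong W\,\#\,R$.
\end{Lemma}

\begin{proof}
Send a vertex of the core of type $y$, lying on the rails $\ell$ and $\ell'$, to $y\otimes\xi_\ell\xi_{\ell'}$. Send any other vertex $\mathbf u$ to $1\otimes x_{\mathbf u}$. This map is surjective.

A rectangle meeting a tooth gives a minor of the matrix of that tooth. A rectangle in the core either has two parallel sides on rails of the same bundle, or gives a relation $v_{i-1}b_i-v_ia_i$. So all inner $2$-minors map to zero.

Conversely, every use of a defining relation of $W$ or $R_X$ lifts to an inner $2$-minor. Indeed, vertices of types $v_{i-1}$ and $b_i$ span a rectangle in $\cB_i$, and so do vertices of types $v_i$ and $a_i$. Likewise, a vertex of a tooth and a vertex of the core or of the same tooth, on two different rails of that tooth, span a rectangle in $\cP$. It remains to compare two monomials with the same types, the same rails and the same vertices outside the core. They differ by exchanges of rails of one bundle between two vertices of the core, and such an exchange is trivial or is an inner $2$-minor. Hence the kernel is $I_\cP$.
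\end{proof}

Put $\epsilon_0=2$ and $\epsilon_1=\epsilon_2=4$. Counting rails and own lines gives
\[
\delta:=\dim R=8+4(n\epsilon_\alpha+m\epsilon_\beta).
\]

\begin{Proposition}\label{prop:hilbert}
The Hilbert series of $K[\cP]$ is $\rt_\cP(t)/(1-t)^\delta$.
\end{Proposition}

\begin{proof}
Give each $\xi_\ell$ the weight $sz$ and each $x_{\mathbf u}$ in $R_X$ the weight $t=s^2$. Put $\zeta=(z-s)/(1-sz)$, so that $1+s\zeta=(1-t)/(1-sz)$. The determinantal ring of one tooth has Hilbert series
\[
H_w=\sum_k\binom{k+w}{w}[u^k]\frac1{(1-szu)(1-tu)^w}
=\frac1{w!}\,\frac{\partial^w}{\partial u^w}\Bigl(\frac{u^w}{(1-szu)(1-tu)^w}\Bigr)\Big|_{u=1}.
\]
This gives
\[
(1-sz)H_1=\frac{1+t+s\zeta}{(1-t)^2},\qquad (1-sz)H_2=\frac{(1+t+s\zeta)^2+2t}{(1-t)^4}.
\]
Consecutive teeth share one variable $\xi_\ell$, and the ring of a tooth is free over $K[\xi_\ell]$. So $(1-sz)\HS(R_X)$ is the product of the factors $(1-sz)H_w$ over the teeth of $X$. Comparing with \eqref{eq:g}, we obtain in all cases, including that without teeth,
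\begin{equation}\label{eq:RX}
\HS(R_X)=\frac{1}{1-sz}\cdot\frac{g_X(\zeta)}{(1-t)^{\dim R_X-1}} .
\end{equation}

We move the substitution $z\mapsto\zeta$ to the other side of the pairing. For a power series $F(z)$, put $\widehat F(y)=\frac1{1+sy}F\bigl(\frac{y+s}{1+sy}\bigr)$. We have the identities of formal power series
\[
\sum_{j\geq0}y^j\frac{\zeta^j}{1-sz}=\frac1{1+sy}\cdot\frac1{1-z\frac{y+s}{1+sy}},
\qquad \Bigl\langle F,\frac1{1-cz}\Bigr\rangle=F(c),
\]
where $c$ is a series in $s,y$ without constant term. They show that $\langle F,g(\zeta)/(1-sz)\rangle=\langle\widehat F,g\rangle$ for every polynomial $g$. We apply this in each of the eight variables. By Lemma~\ref{lem:segre} and \eqref{eq:RX},
\[
\HS(K[\cP])=(1-t)^{8-\delta}\Bigl\langle\widehat{\HS(W)},\prod_Xg_X(z_X)\Bigr\rangle .
\]

The initial terms $v_{i-1}b_i$ are pairwise coprime, so $\HS(W)=\Delta^{-1}\prod_i(1-\sigma_{i,4})$. The substitution $z_X\mapsto(z_X+s)/(1+sz_X)$ acts on the factors by
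\[
1-z_Xz_Y\longmapsto\frac{(1-t)(1-z_Xz_Y)}{(1+sz_X)(1+sz_Y)},\qquad
1-\sigma_{i,4}\longmapsto\frac{(1-t)\Phi_i}{\prod_X(1+sz_X)},
\]
the last product being over the four variables of $\sigma_{i,4}$. Each $z_{L_i}$ occurs in four factors of $\Delta$ and in three of the numerator. Each $z_{S_i}$ occurs in two and in one. Hence all factors $1+sz_X$ cancel, and $\widehat{\HS(W)}=(1-t)^{-8}\Phi$. Proposition~\ref{prop:formula} completes the proof.
\end{proof}

\begin{Theorem}\label{thm:ring}
Let $\cP$ be a toothed cross. Then $K[\cP]$ is reduced and Cohen--Macaulay, it has exactly two minimal primes, and its $h$-polynomial is $\rt_\cP(t)$. If $\cP$ has type $(2,1)$, then $K[\cP]$ is Gorenstein.
\end{Theorem}

\begin{proof}
The assertion on the $h$-polynomial is Proposition~\ref{prop:hilbert}. We use two standard facts on affine semigroup rings \cite[Theorem 6.3.5]{BrH}: a normal one is Cohen--Macaulay, and its canonical module is spanned by the monomials in the relative interior of its cone.

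\medskip
\emph{Step 1: the components of $W$.} Let $f=\prod_ib_i-\prod_ia_i$, and put
\[
W_0=W/(v_0,\dots,v_3),\qquad W_1=W/(f),\qquad W_2=W_0/(f).
\]
The ring $W_0$ is a polynomial ring of dimension $8$. The ring $W_2$ is the edge ring of an $8$-cycle and has dimension $7$. Four successive moves show that $v_if=0$ in $W$. Since $f$ is non-zero in the domain $W_0$, we get $(f)\cap(v_0,\dots,v_3)=0$. Thus there is an exact sequence
\begin{equation}\label{eq:MV}
0\longrightarrow W\longrightarrow W_0\oplus W_1\longrightarrow W_2\longrightarrow0 .
\end{equation}

We claim that $W_1$ is a normal affine semigroup ring of dimension $8$. Let $\mathbf m_i\in\ZZ^{12}$ be the exponent vector of $v_ia_i/(v_{i-1}b_i)$. Looking at the coordinates $a_i$, we see that the $\mathbf m_i$ form a basis of a saturated lattice.

Suppose that $\mathbf p$ and $\mathbf p'=\mathbf p+\sum c_i\mathbf m_i$ are different non-negative integer vectors. We show by induction on $\sum|c_i|$ that they give the same monomial of $W_1$. Exchanging them if necessary, assume that $\max c_i>0$. If all $c_i$ are equal, the monomial of $\mathbf p$ is divisible by $\prod b_i$, and we use $f$. Otherwise choose $i$ with $c_i$ maximal and $c_{i-1}<c_i$. Since $\mathbf p'\geq0$, the monomial of $\mathbf p$ is divisible by $v_{i-1}b_i$, and we use the corresponding move. In both cases $\sum|c_i|$ decreases. So $W_1$ is the toric ring of this lattice.

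For $\mathbf p\in\ZZ^{12}$, the condition $\mathbf p+\sum c_i\mathbf m_i\geq0$ consists of integer bounds on the $c_i$ and on the differences $c_i-c_{i+1}$. If it has a real solution, rounding down gives an integer solution. Hence $W_1$ is normal, which proves the claim.

\medskip
\emph{Step 2: the Cohen--Macaulay property.} Let $A=K[\cP]$ and $A_j=W_j\,\#\,R$. Each $A_j$ is a normal affine semigroup ring, since its semigroup is the intersection of a normal semigroup with a linear subspace. The cone of $R$ maps onto the non-negative orthant of $\mathbb R^8$, and the relative interior of the cone of $W_j$ maps into the open orthant. Therefore $\dim A_j=\dim W_j+\delta-8$, and a product of interior monomials of $W_j$ and $R$ of equal degree is an interior monomial of $A_j$.

Thus $A_0,A_1,A_2$ are Cohen--Macaulay domains of dimensions $\delta,\delta,\delta-1$. From \eqref{eq:MV} and Lemma~\ref{lem:segre} we obtain the exact sequence
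\[
0\longrightarrow A\longrightarrow A_0\oplus A_1\longrightarrow A_2\longrightarrow0 .
\]
By the depth lemma, $A$ is Cohen--Macaulay of dimension $\delta$. It is reduced, and its minimal primes are the kernels $\mathfrak p_0,\mathfrak p_1$ of the surjections onto $A_0$ and $A_1$.

\medskip
\emph{Step 3: the Gorenstein property.} Let $\cP$ have type $(2,1)$, and put $d=8(n+m)+4$. Then $\delta=2d$, and the $h$-polynomial of $A$ is palindromic of degree $d$. Consequently
\[
\HS(\omega_A)=(-1)^\delta\HS(A)(1/t)=t^d\,\HS(A).
\]
In particular $(\omega_A)_d$ is spanned by one element $\eta$. Dualizing the sequence of Step~2 gives
\[
0\longrightarrow\omega_{A_0}\oplus\omega_{A_1}\longrightarrow\omega_A\longrightarrow\omega_{A_2}\longrightarrow0 ,
\]
where $\omega_{A_j}=\Hom_A(A/\mathfrak p_j,\omega_A)$ for $j=0,1$.

We exhibit an interior monomial of $A_2$ of degree $d$. In $W_2$, the monomial $\prod a_i=\prod b_i$ is divisible by every variable, so it is interior. It has degree $1$ in every bundle. In $G_X$, the node joined to all rails can be matched with any rail, and the remaining rails can then be distributed among the teeth. It follows that every edge of $G_X$ lies in a perfect matching. So the monomial of a perfect matching is interior in $R_X$, and it contains exactly one $\xi_\ell$. Together these give an interior monomial of $A_2$ with $4$ vertices in the core and $8(n+m)$ outside it.

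Hence $(\omega_{A_2})_d\neq0$. So $\eta$ has non-zero image in $\omega_{A_2}$, and it is annihilated by neither $\mathfrak p_0$ nor $\mathfrak p_1$. Since $A$ is reduced and the associated primes of $\omega_A$ are $\mathfrak p_0$ and $\mathfrak p_1$, the annihilator of $\eta$ is zero. Thus $A(-d)\cong A\eta\subseteq\omega_A$. The Hilbert series agree, so $\omega_A\cong A(-d)$.
\end{proof}

Combining Theorems~\ref{thm:main} and \ref{thm:ring}, we obtain Theorem~B.

\begin{Corollary}\label{cor:algebra}
Let $K$ be a field. Among the polyominoes whose only hole is a single cell, there are
\begin{enumerate}
\item one for which $K[\cP]$ is reduced and Cohen--Macaulay and the $h$-vector is not unimodal;
\item one for which $K[\cP]$ is reduced and Gorenstein and the $h$-vector is not log-concave.
\end{enumerate}
\end{Corollary}

For type $(2,1)$, Theorem~\ref{thm:ring} also confirms the prediction of \cite[Conjecture 5.2]{NQR} that the coordinate ring is Gorenstein. These rings are not domains, so Stanley's criterion \cite[Theorem 4.4]{S} does not apply to them.

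The two peaks in Section~\ref{sec:peaks} come from the two components $W_0$ and $W_1$, so our method gives no prime example. Proposition~\ref{prop:ulc} excludes the simple and the thin collections. The remaining prime case is open.

\begin{Problem}
Let $\cP$ be a collection of cells such that $I_\cP$ is prime. Is $\rt_\cP(t)$ log-concave?
\end{Problem}

\end{document}
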